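\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\MM}{\mathbb M}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\DMet}{\mathrm{DM}_{\mathrm{gm},\et}(k)}
\newcommand{\DMQ}{\mathrm{DM}_{\mathrm{gm}}(k,\Q)}
\newcommand{\Ga}{\Gamma_{\mathrm{alg}}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Ab}{\operatorname{Ab}}

\title{Roitman's theorem for geometric motives}
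\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, we show that the torsion in the algebraic part of any geometric \'etale motive is the torsion of a canonical $1$-motive. This identifies the universal regular homomorphisms of Kohrita and Kahn and answers a question of Kahn: they are bijective on torsion exactly when the $1$-motive has no lattice. In characteristic $p$, the same holds for motives built from surfaces and abelian varieties. For all motives over $\bar\F_p$, it is equivalent to a strong form of independence of $\ell$. As an application, Murre's homomorphism in codimension $2$ is bijective on prime-to-$p$ torsion for every abelian variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of exponential characteristic $p$, let $\Lambda=\Z[1/p]$, and let $\DMet$ be the $\Lambda$-linear triangulated category of geometric \'etale motives (\cite[Appendix]{K}). For an object $A$, put $\Gamma(A):=\Hom(\Lambda,A)$. Suitable choices of $A$ give the \'etale motivic homology and cohomology of any scheme, with or without compact supports, in any bidegree.

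Kohrita \cite{K} introduced the subgroup $\Ga(A)$ of algebraically trivial elements, together with regular homomorphisms from it to semi-abelian varieties. He constructed universal regular homomorphisms for a range of Nisnevich motivic cohomology groups, and Kahn did so for all geometric \'etale motives. Both proofs bound the dimension of the possible targets. They do not identify the universal target, nor do they say how much of $\Ga(A)$ it detects. For zero-cycles on a smooth projective variety, the answer is Roitman's theorem \cite{Ro}: the Albanese map is bijective on torsion. Kahn asked for which motives this remains true (\cite[Remark A.4]{K}).

It is not always true. If $P$ is a point of infinite order on a complex elliptic curve $E$, then $\Pic(E\setminus\{0,P\})=E(\C)/\Z P$ has torsion $(\Q/\Z)^3$ and no non-zero regular homomorphism. Its torsion is that of the $1$-motive $[\Z\to E]$. We show that such a lattice is the only obstruction.

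Say that a smooth projective scheme $X$ satisfies (D) if numerical and $\ell$-adic homological equivalence agree on $C\times X$ for all smooth projective curves $C$ and all primes $\ell\neq p$. In characteristic zero, we call every $A\in\DMet$ {\bf admissible}. In positive characteristic, we call $A$ admissible if, with rational coefficients, it lies in the thick subcategory generated by the motives $M(X)(n)$ with $n\in\Z$ and $X$ satisfying (D). This covers the motives of all schemes of dimension at most two and of all abelian varieties, with their twists and duals (Example~\ref{ex: D}).

\begin{thm}[Proposition~\ref{prop: universal} and Theorem~\ref{thm: existence}]\label{thm: intro 1}
For every admissible $A\in\DMet$ there is a $1$-motive $\MM(A)=[L\xrightarrow{u}G]$, functorial in $A$, with the following properties.
\begin{enumerate}[\rm (i)]
\item There is a canonical isomorphism $\Ga(A)_\tors\cong\MM(A)_\tors$.
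\item There is a canonical surjection $\Ga(A)\to (G(k)/uL)\otimes\Lambda$. Its kernel is divisible, with torsion subgroup $\ker(u)\otimes\Q/\Lambda$.
\item Let $S$ be the quotient of $G$ by the Zariski closure of $uL$. The induced map $\Ga(A)\to S(k)\otimes\Lambda$ is the universal regular homomorphism. It is bijective on torsion if and only if $L=0$.
\end{enumerate}
\end{thm}

This answers Kahn's question in characteristic zero. We have not been able to remove the admissibility hypothesis in characteristic $p$. The next theorem shows what removing it would entail.

\begin{thm}[Subsection~\ref{subsection: independence}]\label{thm: intro 2}
For $k=\bar\F_p$, the following are equivalent.
\begin{enumerate}[\rm (a)]
\item Every $A\in\DMet$ has a Roitman $1$-motive (Definition~\ref{defn: Roitman}), so that Theorem~\ref{thm: intro 1} holds for all $A$.
\item For every smooth projective $X$ and every $r$, some regular homomorphism on the algebraic part of $H^{2r+1}_\et(X,\Lambda(r+1))$ is injective on torsion.
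\item For every smooth projective $X$ and all $z_1,\dots,z_m\in CH^r(X)$, a single subgroup of $\Z^m$ spans the linear relations among the classes of the $z_i$ in $H^{2r}(X,\Q_\ell(r))$ for all $\ell\ne p$, and in $H^{2r}(X,\F_\ell(r))$ for almost all $\ell$.
\end{enumerate}
They imply that $\dim H^i_c(Y,\Q_\ell)$ is independent of $\ell\neq p$ for every scheme $Y$.
\end{thm}

For the groups originally considered by Murre and Kohrita, in the Nisnevich topology, we obtain the following.

\begin{thm}[Subsection~\ref{subsection: Nisnevich}]\label{thm: intro 3}\hfill
\begin{enumerate}[\rm (i)]
\item Suppose $\operatorname{char}k=0$. Let $X$ be any scheme, $n\geq1$ and $m\leq n+2$. Kohrita's universal regular homomorphism on $H^m_c(X,\Z(n))_{\mathrm{alg}}$ is bijective on torsion unless $(m,n)=(3,1)$, where this can fail. Its target is a torus if $m=2n-1$ and is zero if $m<2n-1$.
\item Let $X$ be an abelian variety, or any smooth projective variety satisfying {\rm (D)}. Then Murre's homomorphism $A^2(X)\to\Ab^2_X(k)$ is bijective on prime-to-$p$ torsion.
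\item Let $X$ be an abelian variety over $\bar\F_p$. Then $A^r(X)$ has a universal regular homomorphism for every $r$, and it is an isomorphism.
\end{enumerate}
\end{thm}

Let us compare these statements with earlier work. For effective motives, Barbieri-Viale and Kahn \cite{BVK} obtained theorems of Roitman type from their derived Albanese functor, extending the theorem of Spiess and Szamuely \cite{SS}; see also \cite{Ge}. That functor does not reach cycles of intermediate dimension. Over $\C$, Murre \cite{Mu} treated codimension $2$. The closest result to Theorem~\ref{thm: intro 1} is due to Kohrita \cite{K2}, following Rosenschon and Srinivas \cite{RS}. He showed that the transcendental Abel--Jacobi map on \'etale motivic cohomology is bijective on torsion in a range of bidegrees, which is $m\le 2n$ for compact supports. He deduced a universal property of algebraic intermediate Jacobians. Theorem~\ref{thm: intro 3}~(i) is the counterpart of his theorem for regular homomorphisms. The expectation that $1$-motives govern such phenomena goes back to Deligne (\cite[10.4]{De}; see \cite{BRS, ABV}).

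The conclusion of Theorem~\ref{thm: intro 3}~(ii) is the ``standard assumption'' of Achter, Casalaina-Martin and Vial \cite{ACMV} at the primes $\ell\neq p$. Everything we say about abelian varieties in characteristic $p$ depends on the recent proof of the Hodge conjecture for CM abelian varieties \cite{OAI}, and nothing else does. Part (iii) is a short deduction from that result and \cite{Ka}.

One technical point deserves mention. It is not enough to consider families parametrized by semi-abelian varieties, because a point of infinite order may have a torsion image in $\Gamma(A)$. We therefore use all morphisms from $1$-motives to $A$. A relation among members of a family is then itself such a morphism, and this lets us pass from the torsion to the whole of $\Ga(A)$.

\medskip
{\it Convention.} Schemes are separated and of finite type over $k$. The letter $\ell$ denotes a prime different from $p$. For an abelian group $B$, we write $V_\ell B:=\Hom(\Q_\ell/\Z_\ell,B)\otimes\Q$.

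\section{Roitman $1$-motives}

This section is formal. It reduces Theorem~\ref{thm: intro 1} to a statement about cohomology with torsion coefficients.

\subsection{Torsion of $1$-motives}

A $1$-motive $M=[L\xrightarrow{u}G]$ consists of a free abelian group $L$ of finite rank, a semi-abelian variety $G$ and a homomorphism $u\colon L\to G(k)$. We always tensor the groups of morphisms with $\Lambda$. Tensoring them with $\Q$ gives the isogeny category. It is abelian, with kernels and cokernels formed termwise (\cite[Chapter 1]{BVK}). We regard a semi-abelian variety as a $1$-motive with $L=0$. Put
\[M^\natural:=(L_\Q\oplus G(k))/\{(a,u(a))\mid a\in L\},\]
and let $M_\tors$ be the prime-to-$p$ torsion of $M^\natural$. There is an exact sequence
\[0\longrightarrow G_\tors\longrightarrow M_\tors\longrightarrow L\otimes\Q/\Lambda\longrightarrow0.\]
Thus $M_\tors$ is a finite power of $\Q/\Lambda$, and $M\mapsto M_\tors$ is faithful. The space $V_\ell M:=V_\ell(M_\tors)$ is the usual $\ell$-adic realization.

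\begin{defn}
A subgroup of $M_\tors$ is {\bf closed} if it contains, with finite index, the image of $N_\tors$ under some morphism of $1$-motives $N\to M$.
\end{defn}

\begin{lem}\label{lem: quotient}
Let $M$ be a $1$-motive.
\begin{enumerate}[\rm (i)]
\item For any morphism $N\to M$, the image of $N_\tors$ is a power of $\Q/\Lambda$.
\item If $\Delta\subset M_\tors$ is closed, there is a morphism of $1$-motives $M\to M/\Delta$ that is surjective on torsion with kernel $\Delta$.
\item Let $q\colon M\to Q$ be surjective on torsion. Any morphism $f\colon M\to M'$ that kills $\ker(q_\tors)$ factors uniquely through $q$. In particular, a morphism that is bijective on torsion is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N_1=[L_1\to G_1]$ be the termwise image of $N\to M$. Then $N_\tors\to (N_1)_\tors$ is surjective and $N_1^\natural\to M^\natural$ has finite kernel. This gives (i).

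For (ii), let $\tilde L_1$ be the saturation of $L_1$ in $L$, and put
\[Q_0:=[L/\tilde L_1\to G/(G_1+u\tilde L_1)].\]
The kernel of $M^\natural\to Q_0^\natural$ is the image of $N_1^\natural$. Hence $M\to Q_0$ is surjective on torsion, and its kernel on torsion is the image of $N_\tors$. We may therefore assume that $\Delta$ is finite. Dividing $G$ by $\Delta\cap G_\tors$, we may also assume that this intersection is zero. The preimage of $\Delta$ in $L_\Q\oplus G(k)$ is then the graph of an extension of $u$ to a lattice $L'\supset L$, and we take $M/\Delta:=[L'\to G]$.

For (iii), first note that a morphism $h\colon[L\xrightarrow{u}G]\to[L'\xrightarrow{u'}G']$ that kills the $n$-torsion, with $n$ prime to $p$, is divisible by $n$. Indeed, its components have the form $nh_L$ and $nh_G$. For $a\in L$, choose $g$ with $ng=u(a)$. The vanishing of $h$ on $(a/n,g)$ says that $u'h_L(a)=h_Gu(a)$, so $(h_L,h_G)$ is a morphism.

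Now, by faithfulness, $q$ is an epimorphism in the isogeny category and $f$ vanishes on its kernel. So $nf=hq$ for some $h$ and some $n$ prime to $p$. If $x\in M_\tors$ and $nq(x)=0$, then $hq(x)=f(nx)=0$. Thus $h=nh'$ and $f=h'q$.
\end{proof}

An inclusion between two groups isomorphic to $(\Q/\Lambda)^s$ is an equality. We shall use this in the following form.

\begin{lem}\label{lem: largest}
Let $B$ be an abelian group whose $\ell$-torsion is finite for some $\ell$. Any directed family of subgroups of $B$, each a power of $\Q/\Lambda$, has a largest member.\qed
\end{lem}

\subsection{Algebraic part and regular homomorphisms}

A $1$-motive $M$, placed in degrees $-1$ and $0$, defines an object of $\DMet$ (\cite[Theorem 2.1.2]{BVK}), which we again denote by $M$. We have $\Gamma(M)=(G(k)/uL)\otimes\Lambda$ and $\Gamma(M[-1])=\ker(u)\otimes\Lambda$. For $A\in\DMet$, put
\[H^i(A):=\varinjlim_n\Gamma(A\otimes\Lambda/n[i]).\]
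There is a natural exact sequence
\begin{equation}\label{eq: Bockstein}
0\longrightarrow\Gamma(A[-1])\otimes\Q/\Lambda\longrightarrow H^{-1}(A)\longrightarrow\Gamma(A)_\tors\longrightarrow0.
\end{equation}
The groups $H^i(A)$ and $\Gamma(A)$ have finite $\ell$-torsion by \cite[Theorem A.2]{K}. For a $1$-motive we have $H^{-1}(M)=M_\tors$, and the map to $\Gamma(M)$ is $(b,g)\mapsto g$.

The algebraic part $\Ga(A)$ consists of the elements $Y\circ(M(t_1)-M(t_0))$, where $T$ is smooth, connected and quasi-projective, $t_0,t_1\in T(k)$, and $Y\colon M(T)\to A$ is a morphism. It suffices to take for $T$ an affine curve, and then $M(T)\cong\Lambda\oplus\Alb_T$ (\cite[Lemmas 2.9 and 3.14]{K}). Conversely, a semi-abelian variety $G$ has a canonical morphism $M(G)\to G$. Therefore
\[\Ga(A)=\bigcup_{y\colon G\to A}y(G(k)).\]
This group is divisible. A morphism $y\colon M\to A$ from a $1$-motive induces a map
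\[y_\tors\colon M_\tors\longrightarrow\Ga(A)_\tors.\]

\begin{lem}\label{lem: exhaust}
The group $\Ga(A)_\tors$ is the directed union of the images of the maps $y_\tors$.
\end{lem}

\begin{proof}
The family is directed because we can form direct sums. Let $x=y(g)$ with $y\colon G\to A$, and suppose $nx=0$ with $n$ prime to $p$. Then $y$ extends to the cone $M=[\Z\to G]$ of $1\mapsto ng$. The element $(1/n,g)\in M_\tors$ maps to $x$.
\end{proof}

\begin{defn}\label{defn: regular}
Let $S$ be a semi-abelian variety. A homomorphism $\phi\colon\Ga(A)\to S(k)\otimes\Lambda$ is {\bf regular} if, for every semi-abelian variety $G$ and every $y\colon G\to A$, the map $\phi\circ y$ is induced by an element of $\Hom(G,S)\otimes\Lambda$.
\end{defn}

We invert $p$ in the target because every family is divisible by $p$.

\begin{lem}\label{lem: compare}
If $\operatorname{char}k=0$, Definition~\ref{defn: regular} agrees with \cite[Definition 2.11]{K}.
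\end{lem}

\begin{proof}
The definition in \cite{K} requires $t\mapsto\phi(Y\circ(M(t)-M(t_0)))$ to be a morphism $T\to S$ for all $T$, $t_0$ and $Y$ as above. Taking $T=G$ gives our condition.

Conversely, let $\phi$ be regular in our sense. The Albanese morphism $a\colon M(T)\to\Alb_T$ is bijective on the torsion of $\Ga$ by \cite{SS}. Given $x\in\Ga(M(T))$, choose $y\colon G\to M(T)$ such that $x\in y(G(k))$ and $ay$ is surjective. By Lemma~\ref{lem: quotient}~(iii), $\phi Yy=hay$ for some $h\colon\Alb_T\to S$. The morphism $h$ is determined by the restriction of $\phi Y$ to torsion, so it does not depend on $x$. Hence $\phi Y=ha$.
\end{proof}

\subsection{Universal regular homomorphisms}

\begin{defn}\label{defn: Roitman}
A {\bf Roitman $1$-motive} of $A$ is a $1$-motive $\MM$ together with an isomorphism $\theta\colon\Ga(A)_\tors\to\MM_\tors$ that satisfies the following condition. For every $1$-motive $M$ and every $y\colon M\to A$, the map $\theta\circ y_\tors$ is induced by a morphism of $1$-motives $\bar y\colon M\to\MM$.
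\end{defn}

The morphism $\bar y$ is unique by faithfulness. By Lemmas~\ref{lem: quotient}~(i), \ref{lem: largest} and \ref{lem: exhaust}, there is a morphism $y_0\colon M_0\to A$ such that $\bar y_0$ is surjective on torsion. We call such a $y_0$ a {\bf generator}.

\begin{prop}\label{prop: universal}
Roitman $1$-motives are unique up to unique isomorphism and are functorial in $A$. If $A$ has a Roitman $1$-motive $\MM=[L\xrightarrow{u}G]$, then statements {\rm (i)--(iii)} of Theorem~\ref{thm: intro 1} hold for $A$.
\end{prop}

\begin{proof}
Let $f\colon A\to A'$ be a morphism, where $A'$ has a Roitman $1$-motive $\MM'$. Let $y_0$ be a generator for $A$. By Lemma~\ref{lem: quotient}~(iii), $\overline{fy_0}$ factors uniquely through $\bar y_0$. This gives functoriality and, for $f=\mathrm{id}$, uniqueness. Statement (i) is part of the definition.

For (ii), define $\rho\colon\Ga(A)\to\Gamma(\MM)$ by
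\[\rho(y(g)):=\bar y(g)\qquad(y\colon G'\to A,\ g\in G'(k)).\]
Since we can form products of semi-abelian varieties, $\rho$ is a well-defined homomorphism once we know that $y(g)=0$ implies $\bar y(g)=0$. If $y(g)=0$, then $y$ extends to a morphism $y'$ on the cone $M'=[\Z\to G']$ of $1\mapsto g$. By faithfulness, $\bar y$ is the restriction of $\bar y'$. As $g$ vanishes in $\Gamma(M')$, we get $\bar y(g)=0$.

The map $\rho$ is surjective because the epimorphism $\bar y_0$ is surjective on semi-abelian parts. On torsion, $\rho$ is $\theta$ followed by $\MM_\tors\to\Gamma(\MM)_\tors$. By \eqref{eq: Bockstein}, the latter map is surjective with divisible kernel $\ker(u)\otimes\Q/\Lambda$. So $\rho$ is surjective on $n$-torsion for all $n$. Since $\Ga(A)$ is divisible, the snake lemma shows that $\ker\rho$ is divisible.

For (iii), let $\phi\colon\Ga(A)\to S'(k)\otimes\Lambda$ be regular. For $y\colon M\to A$, the map $\phi y$ is a morphism on the semi-abelian part of $M$ and kills the image of the lattice. It thus defines a morphism of $1$-motives $f_y\colon M\to S'$, equal to $\phi\circ y_\tors$ on torsion. By Lemma~\ref{lem: quotient}~(iii), $f_{y_0}=h\bar y_0$ for a unique $h\colon\MM\to S'$. Then $\phi=h\theta$ on torsion, so $f_y=h\bar y$ for all $y$ by faithfulness. Hence $\phi=h\rho$. Conversely, every map $h\rho$ is regular. Regular homomorphisms to $S'$ therefore correspond bijectively to
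\[\Hom(\MM,S')=\Hom(S,S')\otimes\Lambda.\]
This is the universal property. Finally, by Lemma~\ref{lem: quotient}~(iii), $\MM\to S$ is bijective on torsion if and only if it is an isomorphism, that is, if and only if $L=0$.
\end{proof}

\subsection{The existence criterion}

\begin{prop}\label{prop: criterion}
Suppose that, for every $1$-motive $M$ and every $y\colon M\to A$, the kernel of $M_\tors\to H^{-1}(A)$ is closed. Then $A$ has a Roitman $1$-motive.
\end{prop}

\begin{proof}
A morphism $[\Z^r\to0]\to A$ is an $r$-tuple in $\Gamma(A[-1])$. So the subgroup $\Gamma(A[-1])\otimes\Q/\Lambda$ of $H^{-1}(A)$ is the directed union of the images of the groups $[\Z^r\to0]_\tors$. By the hypothesis and Lemma~\ref{lem: quotient}~(ii), each image is a power of $\Q/\Lambda$. By Lemma~\ref{lem: largest}, a single such morphism $M_1\to A$ gives the whole subgroup.

Now let $y\colon M\to A$ be arbitrary. By \eqref{eq: Bockstein}, the kernel $\Delta_y$ of $y_\tors$ is the projection to $M_\tors$ of the kernel of $(M\oplus M_1)_\tors\to H^{-1}(A)$. Hence it is closed, and the image of $y_\tors$ is $(M/\Delta_y)_\tors$. By Lemmas~\ref{lem: largest} and \ref{lem: exhaust}, there is $y_0\colon M_0\to A$ with $(y_0)_\tors$ surjective. Put $\MM:=M_0/\Delta_{y_0}$, with the evident $\theta$.

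For any $y\colon M\to A$, the morphism $\MM\to(M_0\oplus M)/\Delta_{(y_0,y)}$ is bijective on torsion, hence an isomorphism. Composing the morphism from $M$ with its inverse gives $\bar y$.
\end{proof}

\section{The case of geometric motives}

We verify the criterion first for Chow motives and then in general by means of weights.

\subsection{Chow motives}

To treat all primes at once, we use the quotient $\mathcal C$ of the category of abelian groups by the Serre subcategory of groups of finite exponent. It is a $\Q$-linear abelian category. So $H^i$ induces a cohomological functor $\DMQ\to\mathcal C$. The functor $V_\ell$ factors through $\mathcal C$.

By a Chow motive we mean a direct summand in $\DMQ$ of a finite sum of objects $M(X)(n)[2n]$ with $X$ smooth and projective. If $X$ has pure dimension $d$, then
\begin{equation}\label{eq: Gabber}
\begin{aligned}
H^j(M(X)(n)[2n])&=H^{j+2d+2n}_\et(X,\Q/\Lambda(d+n))\\
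&\cong\bigoplus_\ell H^{j+2d+2n}_\et(X,\Z_\ell(d+n))\otimes\Q_\ell/\Z_\ell
\end{aligned}
\end{equation}
in $\mathcal C$. Here we use Gabber's theorem \cite{Ga} that $H^*_\et(X,\Z_\ell)$ is torsion-free for almost all $\ell$. In particular, a correspondence that is homologically trivial for every $\ell$ induces zero in $\mathcal C$.

\begin{example}\label{ex: D}
Curves and surfaces satisfy (D). Indeed, the Lefschetz standard conjecture holds for $C\times X$, and it reduces the case of $1$-cycles to the Hodge index theorem for divisors (\cite{Kl}). By de Jong's theorem, $M(Y)$ and $M^c(Y)$ are therefore admissible whenever $\dim Y\le2$. Uniruled threefolds also satisfy (D), since their rational motives are summands of sums of twisted motives of surfaces (\cite{BS}).

Milne proved that the Hodge conjecture for complex CM abelian varieties has two consequences (\cite{Mi99, Mi02}): the Tate conjecture for abelian varieties over finite fields, and the equality of numerical and $\ell$-adic homological equivalence on abelian varieties over any algebraically closed field. That case of the Hodge conjecture is proved in \cite{OAI}. As $M(C)$ is a summand of a sum of twisted motives of abelian varieties, all abelian varieties satisfy (D).
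\end{example}

The use of semisimplicity in the next proof follows the familiar argument that the standard conjectures imply independence of $\ell$ (\cite{Katz}).

\begin{lem}\label{lem: pure}
Let $N$ be $\Q^r$, an abelian variety, or $(\Q(1)[2])^r$, and let $j=0$, $-1$ or $-2$ respectively. Let $y\colon N\to P$ and $d\colon P'\to P$ be morphisms of Chow motives. If $p>1$, assume that $P$ and $P'$ are built from varieties satisfying {\rm (D)}. Then the kernel of
\[H^j(N)\longrightarrow H^j(P)/dH^j(P')\]
in $\mathcal C$ is $H^j(N')$ for a direct summand $N'$ of $N$.
\end{lem}

\begin{proof}
Suppose $\operatorname{char}k=0$. The data descend to a countable algebraically closed subfield, and neither $H^j$ nor $\End(N)$ changes under extension of algebraically closed fields. So we may assume $k=\C$. Choosing a lattice and tensoring it with $\Q/\Z$ defines an exact functor from finite-dimensional $\Q$-vector spaces to $\mathcal C$. It takes the Betti realization in degree $j$ to $H^j$. The kernel in the Betti realization is a sub-Hodge structure, so it is the image of an idempotent of $\End(N)$.

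Suppose $p>1$. Numerical motives form a semisimple abelian category (\cite{Ja92}), and $\End(N)$ is unchanged modulo numerical equivalence. Write $N=N'\oplus N''$, where $N'$ is the kernel of $N\to\operatorname{coker}(d)$ in that category. By semisimplicity, there are correspondences $s\colon N'\to P'$ and $z\colon P\to N''$ such that, numerically,
\[y|_{N'}=ds,\qquad zd=0,\qquad zy|_{N''}=\mathrm{id}.\]
Each equation has a summand of $N$ as its source or its target, and $N$ is a summand of a sum of motives of curves. By (D), the equations hold in $\ell$-adic cohomology for all $\ell$, hence in $\mathcal C$. The first shows that $H^j(N')$ lies in the kernel. The other two show that $H^j(N'')$ meets the kernel trivially.
\end{proof}

\subsection{The existence of Roitman $1$-motives}

The passage from graded pieces to $1$-motives rests on the usual Kummer theory (cf.\ \cite{Ja95}).

\begin{lem}\label{lem: glue}
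Let $M=[L\xrightarrow{u}G]$ be defined over a finitely generated field $k_0$, where $G$ is an extension of an abelian variety $B$ by a torus $T$. Let $T'\subset T$, $B'\subset B$ and $L'\subset L$ be a subtorus, an abelian subvariety and a sublattice. Suppose that some Galois-stable subspace $W\subset V_\ell M$ has graded pieces $V_\ell T'$, $V_\ell B'$ and $L'\otimes\Q_\ell$. Then $M$ has a subobject in the isogeny category with graded pieces $T'$, $B'$ and $L'$.
\end{lem}

\begin{proof}
Enlarge $k_0$ so that everything is defined over it and $T$ is split. We first claim that if $g\in G(k_0)$ and the extension $V_\ell[\Z\xrightarrow{g}G]$ of $\Q_\ell$ by $V_\ell G$ splits, then $g$ is torsion. The extension class is the image of $g$ under the injective Kummer map
\[\big(\varprojlim G(k_0)/\ell^n\big)\otimes\Q\longrightarrow H^1(k_0,V_\ell G).\]
The group $B(k_0)$ is finitely generated, and $k_0^\times$ is the product of a finite group and a free group. So $G(k_0)$ has a free subgroup of finite index, and the claim follows.

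Dividing $M$ by $T'$, we may assume $T'=0$. Let $G'\subset G$ be the preimage of $B'$. Then $W\cap V_\ell G$ is a Galois-stable complement to $V_\ell T$ in $V_\ell G'$. By the claim, applied to the Cartier dual of $G'$, the abelian variety $B'$ lifts to $G$ up to isogeny. A Galois-stable complement is unique for reasons of weight, so the lift has realization $W\cap V_\ell G$. Dividing by the lift, we may assume $W\cap V_\ell G=0$. Now $W$ splits $V_\ell[L'\to G]$, so $u(L')$ is finite by the claim. Thus $[L'\to0]$ is a subobject up to isogeny.
\end{proof}

\begin{thm}\label{thm: existence}
Every admissible $A\in\DMet$ has a Roitman $1$-motive.
\end{thm}

\begin{proof}
Let $y\colon M\to A$ be a morphism from a $1$-motive, and let $\Delta$ be the kernel of $M_\tors\to H^{-1}(A)$. By Proposition~\ref{prop: criterion}, we must show that $\Delta$ is closed. We keep the notation $T,B,G,L$ for the parts of $M$.

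\emph{Step 1: weight complexes.} For Chow motives we have $\Hom(P,P'[i])=0$ when $i>0$. By \cite[Theorem 4.3.2]{Bo}, the thick subcategory of $\DMQ$ in the definition of admissibility therefore has a bounded weight structure. Its heart consists of the Chow motives allowed in Lemma~\ref{lem: pure}. (In characteristic zero we take the whole category.) So $A$ has a finite tower with distinguished triangles
\[A_{\le w-1}\longrightarrow A_{\le w}\longrightarrow P_w[w]\xrightarrow{[+1]},\]
where $P_w$ is in the heart, and the tower gives a complex with differentials $d\colon P_{w+1}\to P_w$. For $M$ we take the tower $T\to G\to M$, whose terms are
\[N_{-1}=T[1],\qquad N_0=B,\qquad N_1=L_\Q.\]
By \cite[Sections 1.5 and 2.3]{Bo}, $y$ extends to the towers and induces a morphism of the associated spectral sequences. It is given on $E_1$ by morphisms $y_w\colon N_w\to P_w$. Apply Lemma~\ref{lem: pure} to $y_w$ and $d\colon P_{w+1}\to P_w$, with $j=w-1$. We obtain summands $N'_w\subset N_w$, that is, a subtorus $T'$, an abelian subvariety $B'$ and a sublattice $L'$.

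\emph{Step 2: Frobenius weights.} These finitely many objects and morphisms of $\DMQ$ are defined over the perfect closure of a finitely generated field $k_0\subset k$. So $\operatorname{Aut}(k/k_0)$ acts on their cohomology in $\mathcal C$. Choose a closed point, with residue field $\F_q$, of a model of $k_0$ over which all the varieties involved have good reduction. Let $\sigma\in\operatorname{Aut}(k/k_0)$ extend a geometric Frobenius element at that point. In characteristic zero, discard for the moment the primary component of each group at the prime dividing $q$.

By \eqref{eq: Gabber} and the Weil conjectures, the action of $\sigma$ on $H^j(P_w)$ and on $H^j(N_w)$ is killed in $\mathcal C$ by a non-zero rational polynomial whose roots have absolute value $q^{j/2}$. Polynomials for different $j$ are coprime. Hence the spectral sequences and their abutments split into direct sums indexed by the weight $j$. In a fixed weight, the $E_1$-page has a single row. So the weight $w-1$ part of $H^{-1}(A)$ is the homology of
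\[H^{w-1}(P_{w+1})\longrightarrow H^{w-1}(P_w)\longrightarrow H^{w-1}(P_{w-1}).\]
Likewise, the weight $w-1$ part of $M_\tors$ is $H^{w-1}(N_w)$, and the map between the two is induced by $y_w$. Therefore, in $\mathcal C$,
\begin{equation}\label{eq: kernel}
\Delta=\bigoplus_{w}H^{w-1}(N'_w)\ \subset\ \bigoplus_wH^{w-1}(N_w)=M_\tors.
\end{equation}

\emph{Step 3: gluing.} Fix $\ell\nmid q$. The space $V_\ell\Delta$ is the kernel of $V_\ell M\to V_\ell H^{-1}(A)$, so it is Galois-stable. By \eqref{eq: kernel} and Lemma~\ref{lem: glue}, there is a subobject $N\to M$ in the isogeny category with graded pieces $T'$, $B'$ and $L'$. Represent it by a morphism of $1$-motives, and let $I\subset M_\tors$ be the image of $N_\tors$.

A power of $\sigma$ preserves $I$. So $I$ is the direct sum of its weight parts in $\mathcal C$, and these are the $H^{w-1}(N'_w)$. By \eqref{eq: kernel}, $I=\Delta$ in $\mathcal C$. In characteristic zero, we repeat this last argument, with the same $N$, at a closed point of another residue characteristic. This recovers the discarded prime.

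Thus $I\cap\Delta$ has quotients of finite exponent in both $I$ and $\Delta$. As $I$ is divisible, $I\subset\Delta$. A subgroup of finite exponent in $M_\tors/I$ is finite, so $\Delta$ is closed.
\end{proof}

\begin{cor}\label{cor: weights}
Let $A$ be admissible. If the weight $0$ (resp.\ $-1$, resp.\ $-2$) does not occur in $V_\ell H^{-1}(A)$, then the lattice (resp.\ abelian part, resp.\ toric part) of $\MM(A)$ is zero.
\end{cor}

\begin{proof}
Let $y_0\colon M_0\to A$ be a generator. Over a sufficiently large finitely generated field, $V_\ell\MM(A)$ is a Galois quotient of the image of $V_\ell M_0$ in $V_\ell H^{-1}(A)$.
\end{proof}

\begin{example}
The map $u$ need not be injective. Let $X$ be a complex projective K3 surface. By Mumford's theorem, it has points $x,x'$ that are not rationally equivalent. Put $U=X\setminus\{x,x'\}$ and $A=M(U)^\vee(2)[4]$. Then $\Ga(A)=A^2(X)/\Z(x-x')$. As $A^2(X)$ is uniquely divisible, the torsion is $\Q/\Z$. As $H^3(U,\Q_\ell(2))$ has weight $0$, we get $\MM(A)=[\Z\to0]$. This is the configuration in Jannsen's counterexample to Beilinson's Hodge conjecture (\cite[\S9]{Ja90}).
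\end{example}

\subsection{Relation with independence of $\ell$}\label{subsection: independence}

We prove Theorem~\ref{thm: intro 2}. The idea of detecting ranks by exterior powers of correspondences is taken from van Dobben de Bruyn \cite{vDdB}.

\begin{proof}[Proof of Theorem~\ref{thm: intro 2}]
Put $A=M(X)^\vee(r+1)[2r+1]$. The space $V_\ell H^{-1}(A)=H^{2r}(X,\Q_\ell(r+1))$ has weight $-2$.

(a)$\Rightarrow$(b). The proof of Corollary~\ref{cor: weights} shows that $\MM(A)$ has no lattice. Now apply Proposition~\ref{prop: universal}.

(b)$\Rightarrow$(c). An element of $\Gamma(A[-1])$ has a Galois-invariant class in $V_\ell H^{-1}(A)$ over some finite field, and this class vanishes by weights. So $H^{-1}(A)=\Gamma(A)_\tors$ by \eqref{eq: Bockstein}. The cycles $z_i$ define a morphism $\G_m^m\to A$, which on torsion is
\[(\zeta_i)\longmapsto\sum_i\mathrm{cl}(z_i)\otimes\zeta_i\in H^{2r}(X,\Q/\Lambda(r+1)).\]
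By (b), its kernel is the prime-to-$p$ torsion of an algebraic subgroup of $\G_m^m$. Let $R\subset\Z^m$ be the cocharacter group of this subgroup. Applying $V_\ell$, we see that $R$ spans the relations over $\Q_\ell$. Passing to the $\ell$-torsion, we see that it spans the relations over $\F_\ell$, provided that $\ell$ does not divide the number of components and $H^*(X,\Z_\ell)$ is torsion-free.

(c)$\Rightarrow$(a). The proof of Theorem~\ref{thm: existence} uses admissibility only through Lemma~\ref{lem: pure}. So it suffices to prove that lemma for arbitrary $P$ and $P'$. Let $F$ denote either $\Q_\ell$ with $\ell$ arbitrary or $\F_\ell$ with $\ell$ sufficiently large. For $F=\F_\ell$, rational data are reduced modulo $\ell$ after choosing lattices. Condition (c) applies to any finite set of morphisms between two Chow motives.

By \cite{KM}, a rational polynomial in Frobenius projects $H^*(P,F)$ onto $H^j(P,F)$. Composing with it, we may assume that $y$ and $d$ act only in degree $j$. For morphisms $f_1,\dots,f_s$ to $P$ with this property, let $f_1\wedge\dots\wedge f_s$ be their tensor product, followed by the antisymmetrizer of $P^{\otimes s}$ if $j$ is even and by the symmetrizer if $j$ is odd. It acts on cohomology by $\bigotimes v_i\mapsto\bigwedge f_i(v_i)$. Applying (c) to the powers $d^{\wedge s}$ shows that the rank of $d$ on $H^j(P',F)$ does not depend on $F$. Call this rank $s$.

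Put $E=\End(N)$, and let $W_F\subset H^j(N,F)$ be the preimage of the image of $d$. An element $e\in E_F$ has image in $W_F$ if and only if $ye\wedge d^{\wedge s}$ acts as zero. Apply (c) to these morphisms as $e$ runs through a basis of $E$. It shows that such elements form $I_F$, for a right ideal $I\subset E$ independent of $F$. Since $E$ is semisimple, $I=e_0E$ for an idempotent $e_0$.

Over a large finite field, Frobenius acts semisimply on $H^j(N,F)$ with commutant $E_F$. For an abelian variety and $F=\Q_\ell$, this is Tate's theorem \cite{Ta}. It follows for $F=\F_\ell$ by counting dimensions, once the minimal polynomial of Frobenius is separable modulo $\ell$. The Frobenius-stable subspace $W_F$ is thus the image of an element of $E_F$. Hence $W_F=e_0H^j(N,F)$.

Put $N'=e_0N$ and $N''=(1-e_0)N$, and use \eqref{eq: Gabber}. The case $F=\Q_\ell$ shows that $H^j(N')$ maps into $dH^j(P')$. It also shows that $H^j(N'')\to H^j(P)/dH^j(P')$ has finite kernel on each primary component. For large $\ell$, the cokernel of $d$ on $\Z_\ell$-cohomology is free, because $d$ has the same rank over $\Q_\ell$ and $\F_\ell$. The case $F=\F_\ell$ then shows that the $\ell$-primary kernel is zero. This proves Lemma~\ref{lem: pure} for $P$ and $P'$.

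Finally, (c) with $m=1$ shows that homological equivalence over $\bar\F_p$ is independent of $\ell$. By \cite[Theorem 1]{vDdB}, this is equivalent to the independence of $\ell$ of $\dim H^i_c(Y,\Q_\ell)$ for all $Y$ and $i$.
\end{proof}

\subsection{Relation with the Nisnevich topology}\label{subsection: Nisnevich}

Let $X$ be a scheme, let $m\le n+2$, and put $A=M^c(X)^\vee(n)[m]$. By the Beilinson--Lichtenbaum theorem (\cite{HW}), the cone of the map from $\Lambda(n)$ to the direct image of its \'etale sheafification is concentrated in degrees $\ge n+2$. As $M^c(X)$ is given by a sheaf in degree $0$, the map $H^m_c(X,\Lambda(n))\to\Gamma(A)$ is injective. Every \'etale family has a non-zero multiple that is a Nisnevich family. By divisibility, we obtain (cf.\ \cite[Lemma A.5]{K})
\begin{equation}\label{eq: comparison}
H^m_c(X,\Z(n))_{\mathrm{alg}}\otimes\Lambda\cong\Ga(A).
\end{equation}

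A homomorphism $\phi$ that is regular for Nisnevich families is also regular in the sense of Definition~\ref{defn: regular}. Indeed, for $y\colon G\to A$, the map $N\phi y$ is a morphism for some $N$ prime to $p$. It kills the $N$-torsion of $G$, so it equals $Nh$ for a morphism $h$. Since $G(k)$ is divisible, $\phi y=h$.

\begin{proof}[Proof of Theorem~\ref{thm: intro 3}~{\rm (i)}]
By the above and Lemma~\ref{lem: compare}, Kohrita's universal regular homomorphism is that of $A$. The weights of $V_\ell H^{-1}(A)=H^{m-1}_c(X,\Q_\ell(n))$ are at most $m-1-2n$. We have $m\le2n$ unless $(m,n)=(3,1)$. So the positive assertions follow from Theorem~\ref{thm: intro 1} and Corollary~\ref{cor: weights}.

For $(m,n)=(3,1)$, embed an elliptic curve $E$ in $Y=\mathbf P^1\times\mathbf P^1$ by two line bundles of degree $2$ whose difference $P$ has infinite order. For $X=Y\setminus E$, we have $H^3_c(X,\Z(1))=\Pic(E)/\Pic(Y)$. This group contains $E(k)/\Z P$ with index $2$, and that subgroup is the algebraic part. It has torsion $(\Q/\Z)^3$. Every regular homomorphism on it vanishes, because $\Z P$ is Zariski dense in $E$.
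\end{proof}

In the rest of this subsection, $X$ is smooth and projective. Regular homomorphisms on the group $A^r(X)$ of algebraically trivial cycle classes are meant in the classical sense (\cite[Definition 2.1]{K}), without inverting $p$. The following lemma is of the kind used in \cite{ACMV2}.

\begin{lem}\label{lem: lift}
Let $\pi\colon S'\to S$ be an \'etale isogeny of abelian varieties, and let $\phi'\colon A^r(X)\to S'(k)$ be a homomorphism. If $\pi\phi'$ is regular, then so is $\phi'$.
\end{lem}

\begin{proof}
Let $T$ be a smooth projective variety and $Y\in CH^r(T\times X)$. The Albanese kernel of $T$ is divisible by \cite{Ro, Mi82}. The map $\phi'Y_*$ sends it to the finite group $\ker\pi$, hence to zero. We get a homomorphism $h\colon\Alb_T(k)\to S'(k)$ such that $\pi h$ is a morphism. Its graph is a divisible subgroup of finite index in $(\Alb_T\times_SS')(k)$. So the graph is the group of points of the identity component. This component is then \'etale and bijective over $\Alb_T$, so $h$ is a morphism.
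\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: intro 3}~{\rm (ii)}]
Put $A=M(X)^\vee(2)[4]$. By Corollary~\ref{cor: weights}, $\MM(A)$ is an abelian variety $S$. By \eqref{eq: comparison}, we have a map $\rho\colon A^2(X)\otimes\Lambda\to S(k)\otimes\Lambda$ that is bijective on torsion.

Since $\Hom(\G_m,A)\otimes\Q=H^3(X,\Q(1))=0$, every $y\colon G\to A$ has a multiple that factors through the abelian quotient of $G$. As above, it follows that Murre's homomorphism $\phi$ becomes regular in the sense of Definition~\ref{defn: regular} after inverting $p$. So $\phi\otimes\Lambda=h\rho$ for a surjective $h\in\Hom(S,\Ab^2_X)\otimes\Lambda$.

It also follows that there are an abelian variety $B$ and a morphism $y\colon B\to A$ such that $\bar y$ is an isogeny. No non-zero summand of $B$ has homologically trivial image in $A$. By (D) and semisimplicity, $y$ therefore has a left inverse modulo numerical equivalence. A multiple of this inverse is a correspondence that defines a regular homomorphism from $A^2(X)$ onto $B(k)$. Hence $\dim\Ab_X^2\ge\dim S$, and $h$ is an isogeny.

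Changing $S$ by an isogeny of $p$-power degree, we may assume that $h$ is an honest isogeny of degree prime to $p$. Then $S(k)$ is the fibre product of $\Ab^2_X(k)$ and $S(k)\otimes\Lambda$ over $\Ab^2_X(k)\otimes\Lambda$. So $\phi$ and $\rho$ define a lift $\phi'\colon A^2(X)\to S(k)$ of $\phi$ that is injective on prime-to-$p$ torsion. By Lemma~\ref{lem: lift}, $\phi'$ is regular, so it factors through $\phi$. Thus $\phi$ is injective on prime-to-$p$ torsion. It is surjective on that torsion because $\rho$ and $h$ are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: intro 3}~{\rm (iii)}]
Kahn \cite{Ka} proved that the Tate conjecture for an abelian variety over a finite field implies that rational and numerical equivalence agree on it, with rational coefficients. By Example~\ref{ex: D} and \cite{Ja92}, the Chow motives over $\bar\F_p$ generated by abelian varieties therefore form a semisimple category.

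Let $J$ be the sum of those simple summands of $M(X)^\vee(r)[2r]$ that are abelian varieties. Realize $J$ as an abelian subvariety of a Jacobian. Multiples of the inclusion and of the projection give a family of cycles $\gamma\colon J(k)\to A^r(X)$ and a regular homomorphism $\psi\colon A^r(X)\to J(k)$ with $\psi\gamma=N\neq0$. For any curve $C$ and any $Y\in CH^r(C\times X)$, a non-zero multiple of $Y_*\colon\Pic^0(C)\to A^r(X)$ factors through $\gamma$. As $\Pic^0(C)$ is divisible, $\gamma$ is surjective.

Hence the target of any surjective regular homomorphism has dimension at most $\dim J$. A universal one, say $\phi$, then exists by Saito's criterion (\cite[Proposition 2.1]{Mu}; cf.\ \cite[Corollary 2.19]{K}). The group $\ker\gamma$ is finite. Factor the isogeny $J/\ker\gamma\to J$ induced by $N$ into a purely inseparable isogeny $J/\ker\gamma\to J'$ followed by an \'etale one. We obtain a bijection $A^r(X)\to J'(k)$ that lifts $\psi$. It is regular by Lemma~\ref{lem: lift}, so it factors through $\phi$. Thus $\phi$ is injective. It is surjective because it is universal.
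\end{proof}

\subsection{Rationality}

In characteristic zero, uniqueness of Roitman $1$-motives gives descent for arbitrary motives. For smooth proper varieties, compare \cite[Theorem 3.18]{K}.

\begin{prop}
Let $k$ be an algebraic closure of a field $K$ of characteristic zero. Suppose $A$ comes from a geometric motive over $K$. Then $\MM(A)$ has a unique model over $K$ for which $\theta$ is $\operatorname{Gal}(k/K)$-equivariant.
\end{prop}

\begin{proof}
For $\sigma\in\operatorname{Gal}(k/K)$, transport of structure makes $\sigma^*\MM(A)$ a Roitman $1$-motive of $\sigma^*A=A$. Proposition~\ref{prop: universal} gives unique isomorphisms $\sigma^*\MM(A)\cong\MM(A)$ compatible with $\theta$. By uniqueness, they satisfy the cocycle condition.

A non-zero multiple of a generator is a generator. So we can choose a generator $y_0$ and a finite extension $K'/K$ over which both $y_0$ and $\bar y_0$ are defined. Since $\bar y_0$ is an epimorphism, the above isomorphisms for $\sigma\in\operatorname{Gal}(k/K')$ are those given by the $K'$-model. The descent datum is thus continuous. It is effective by Galois descent for lattices and semi-abelian varieties.
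\end{proof}

\end{document}
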